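\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\out}{\delta^+}

\title{Isolating Cuts, Circulations, and an Almost-Linear-Time\\
Approximation of the Asymmetric Held--Karp Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chekuri and Quanrud showed in 2017 that the Held--Karp bound for symmetric metric TSP can be approximated to within $1+\eps$ in nearly linear time. To our knowledge, no comparable result has been known for the asymmetric problem (ATSP), where a solution must also conserve flow at every vertex.

We give a deterministic algorithm that computes a $(1+\eps)$-approximate solution to the Held--Karp relaxation of ATSP, on a directed graph with $m$ arcs, in $m^{1+o(1)}/\eps^5$ time. It also estimates the length of an optimal tour to within a constant factor in almost-linear time. The main tool is the isolating cut technique for symmetric submodular functions, which applies because the cut function of a circulation is symmetric. We use it to replace the exponentially many cut constraints by $O(\log(n)/\eps)$ rounds of $O(n\log n)$ constraints each.
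\end{abstract}

\section{Introduction}

We study how quickly one can solve the standard linear programming relaxation of the asymmetric traveling salesman problem (ATSP). The input is a strongly connected directed graph $G=(V,E)$ with $n\ge2$ vertices, $m$ arcs and nonnegative costs $c$. We assume that $G$ has no loops or parallel arcs. A tour is a closed walk that visits every vertex.

Let $\out(S)$ denote the set of arcs leaving $S\subseteq V$, and write $x(F)=\sum_{e\in F}x_e$. A \emph{circulation} is a nonnegative vector on the arcs whose inflow equals its outflow at every vertex. It \emph{covers} $S$ if $x(\out(S))\ge1$. The \emph{Held--Karp bound} is
\begin{equation}\label{eq:lp}
\HK=\min\{\,c\cdot x \;:\; x\text{ is a circulation that covers every }S\text{ with }\emptyset\ne S\subsetneq V\,\}.
\end{equation}
This equals the classical bound of Held and Karp \cite{HK70} for the shortest-path metric of $G$; see \cite{TV24}. The $O(\log n/\log\log n)$-approximation of Asadpour et al.\ \cite{AGMOS17} and the constant-factor approximations of Svensson, Tarnawski and V\'egh \cite{STV20} and of Traub and Vygen \cite{TV22} all begin by solving this program.

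For symmetric costs, fast approximation schemes have a long history. Plotkin, Shmoys and Tardos \cite{PST95} obtained a $(1+\eps)$-approximation in $\tilde O(n^4/\eps^2)$ time, and Garg and Khandekar improved this to $\tilde O(m^2/\eps^2)$ \cite{Kha04}. Chekuri and Quanrud \cite{CQ17} reached $\tilde O(m/\eps^2)$ randomized time. Koh, Weinstein and Yingchareonthawornchai \cite{KWY25} then achieved nearly linear work with polylogarithmic depth. The last three algorithms treat the dual as a packing of cuts and repeatedly raise the weights of the edges in light cuts. That step destroys flow conservation, so it does not carry over to \eqref{eq:lp}.

For asymmetric costs, one can apply a cutting plane method such as \cite{JLSW20} to the Lagrangian dual of Held and Karp. The dual has $n$ variables, and this takes $\tilde O(n^3)$ time for polynomially bounded costs. We know of no earlier algorithm that gives a $(1+\eps)$-approximation in $o(mn)$ time, even for constant $\eps$.

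\smallskip\noindent{\bf Isolating cuts:}
Given a set $R$ of terminals, an \emph{isolating cut} for $r\in R$ is a set that contains $r$ and no other terminal. Li and Panigrahi \cite{LP20} showed how to find a minimum isolating cut for every terminal at the cost of $O(\log|R|)$ maximum flows. Their method has two phases. The first splits the terminals in half $O(\log |R|)$ times and, by uncrossing, confines each terminal's cut to a region of its own. The second solves one problem per region, and it is cheap because the regions are disjoint. Chekuri and Quanrud \cite{CQ21} showed that symmetry and submodularity are all that the method needs, and they applied it to several global connectivity problems.

\smallskip\noindent{\bf Circulations and symmetry:}
Directed cut functions are not symmetric in general. For a circulation $z$, however, the function $S\mapsto z(\out(S))$ is symmetric and submodular. The technique is therefore available to any algorithm for \eqref{eq:lp} that only ever adds circulations to its solution.

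Such an algorithm needs more than one minimum cut per terminal. To finish in few rounds, it must attend in each round to \emph{every} cut that is about to fall behind. There can be $\Omega(n^2)$ nearly minimum cuts, as in a cycle. We get around this by letting a set $S$ lag by an amount proportional to $\log|S|$. The sets that are about to exceed this allowance fall into $O(\log n)$ size classes. Within a class, they are all isolating cuts for a single terminal set, and the sets belonging to one terminal are nested. The two-phase method then lists all of them.

\subsection{Contributions and Results}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1/n\le\eps\le1$. There is a deterministic algorithm that computes a feasible solution to \eqref{eq:lp} of cost at most $(1+\eps)\HK$ in $m^{1+o(1)}/\eps^5$ time. It computes $O(\eps^{-5}\log^5n)$ minimum-cost circulations and $O(\eps^{-1}\log^3n)$ Gomory--Hu trees, each on a graph with $O(m)$ edges.
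\end{theorem}

For constant $\eps$, the running time is optimal up to the factor $m^{o(1)}$. Traub and Vygen \cite{TV22} proved that an optimal tour costs at most $22\,\HK$. This gives the following consequence.

\begin{corollary}
For every fixed $\eps>0$, the cost of an optimal ATSP tour can be estimated to within a factor of $22+\eps$ in deterministic $m^{1+o(1)}$ time.
\end{corollary}

We do not construct a tour with this guarantee. We also make no claim for the variant in which only a subset of the vertices must be visited.\smallskip\noindent{\bf Generating cut constraints:}
The first ingredient of Theorem~\ref{thm:main} does not involve the costs.

\begin{theorem}\label{thm:rounds}
There are an integer $L=O(\log n)$ and a deterministic procedure with the following property. In round $t=0,1,2,\dots$, the procedure outputs a family $\cS_t$ of $O(n\log n)$ nonempty proper subsets of $V$. It then receives an arbitrary circulation $x_t$ that covers every set in $\cS_t$. For every $T$,
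\[
\sum_{t<T}x_t(\out(S))\ \ge\ T-L\qquad\text{for all }\emptyset\ne S\subsetneq V.
\]
Each round computes $O(\log^2n)$ Gomory--Hu trees on graphs with $O(m)$ edges, and takes $\tilde O(m)$ additional time.
\end{theorem}

After $L/\eps$ rounds, the average of the $x_t$ satisfies every cut constraint to within $1-\eps$. It also satisfies every convex condition that all the $x_t$ satisfy, such as a budget or degree bounds.

\smallskip\noindent{\bf Covering cuts by circulations:}
The second ingredient finds a cheap circulation that covers $\cS_t$. It makes polylogarithmically many calls to minimum-cost flow when $\eps$ is constant (Theorem~\ref{thm:cover}).

\smallskip\noindent{\bf Closest earlier work:}
Besides \cite{LP20,CQ21}, we borrow four ideas.
\begin{itemize}
\item Koh et al.\ \cite{KWY25} use posimodularity to show that few nearly minimum cuts remain once smaller ones have been dealt with. This is the nearest precedent for Theorem~\ref{thm:rounds}. Their argument works along a spanning tree and inside a cut-packing algorithm, whereas ours accepts arbitrary responses $x_t$.
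\item He, Huang and Saranurak \cite{HHS24} compute maximal isolating cuts by recursing on halves of the terminal set, using the fact that no vertex lies in three of the cuts (see also \cite{DV94}). We adapt this to cuts below a threshold.
\item Cen et al.\ \cite{CLNPQS21} penalize large sets by joining a root to every vertex with light edges.
\item Our covering algorithm follows Young's parallel algorithm for packing and covering \cite{You01}. The change is in the choice of increments, which must be circulations.
\end{itemize}

\medskip\noindent{\bf Organization:}
Section~\ref{sec:chains} gives the structural and algorithmic results on isolating cuts. Section~\ref{sec:rounds} proves Theorem~\ref{thm:rounds}, Section~\ref{sec:cover} gives the covering algorithm, and Section~\ref{sec:hk} combines them to prove Theorem~\ref{thm:main}.

\section{Isolating Cuts and Chains of Light Sets}\label{sec:chains}

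Let $H$ be an undirected graph on $V$ with $O(m)$ edges, nonnegative edge weights, and a root $s$. Let $f(S)$ be the weight of the edges with exactly one end in $S$. For disjoint sets $X$ and $Y$, let $w(X,Y)$ be the weight of the edges between them. Let $\lambda(u,v)$ be the value of a minimum $(u,v)$-cut.

We use three standard facts:
\begin{align}
f(X)+f(Y)&\ge f(X\setminus Y)+f(Y\setminus X),\label{eq:posi}\\
f(X)+f(Y)&=f(X\cup Y)+2w(X,Y)\qquad\text{if }X\cap Y=\emptyset,\label{eq:sum}\\
f(X)+f(Y)+f(Z)&\ge f(X\cap Y\cap Z)+f(X\setminus(Y\cup Z))\notag\\
&\qquad+f(Y\setminus(X\cup Z))+f(Z\setminus(X\cup Y)).\label{eq:three}
\end{align}
Each can be checked one edge at a time. For \eqref{eq:three}, note that the four sets on the right consist of the vertices that lie in an odd number of $X,Y,Z$. An edge that leaves one of the four sets crosses at least one of $X,Y,Z$, and an edge joining two of them crosses exactly two.

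A \emph{Gomory--Hu tree} of $H$ is a weighted tree on $V$ with two properties. Each tree edge splits $V$ into a cut whose value is the weight of that edge. Moreover, $\lambda(u,v)$ is the least weight on the tree path from $u$ to $v$. For polynomially bounded integer weights, such a tree can be computed in $m^{1+o(1)}$ time \cite{ALPS23}, even deterministically \cite{AKL25}.

Fix a threshold $\theta\ge6$. A nonempty set $S\subseteq V-s$ is \emph{light} if $f(S)<\theta$. Throughout this section we assume the following, for given numbers $0<a\le b$ and $\eta=b-a$.
\begin{itemize}
\item[(A1)] Every nonempty $S\subseteq V-s$ has $f(S)\ge\theta-1$.
\item[(A2)] Every light set has size between $a$ and $b$, and $3\eta<a$.
\end{itemize}
Under these assumptions the light sets have a simple structure.

\begin{lemma}\label{lem:chains}
The light sets can be partitioned into chains under inclusion so that the following hold, where $M_i$ is the largest set of chain $i$.
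\begin{enumerate}
\item $|M_i\cap M_k|\le\eta$ for $i\ne k$.
\item No vertex lies in three of the sets $M_i$.
\item Each $M_i$ intersects at most two other sets $M_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be light. If one contains the other, then $|X\cap Y|\ge a$. Otherwise both differences are nonempty, and by \eqref{eq:posi} one of them, say $X\setminus Y$, is light. In that case $|X\cap Y|=|X|-|X\setminus Y|\le b-a=\eta$.

Suppose that $X$ and $Z$ are light and each is comparable with the light set $Y$. Each contains at least $a$ of the at most $b$ vertices of $Y$. Hence $|X\cap Z|\ge2a-b=a-\eta>\eta$, so $X$ and $Z$ are comparable. Comparability is therefore an equivalence relation on the light sets. Its classes are the chains, and the first claim follows.

Suppose that three of the sets $M_i$ share a vertex. Each of them has at least $a-2\eta>0$ vertices outside the other two. All four sets on the right of \eqref{eq:three} are then nonempty, and (A1) gives $3\theta>4(\theta-1)$. This contradicts $\theta\ge6$ and proves the second claim.

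Finally, suppose that $M_k$ intersects $M_i$, where $k\ne i$. By \eqref{eq:sum} and (A1),
\[
2w(M_k\cap M_i,\,M_k\setminus M_i)=f(M_k\cap M_i)+f(M_k\setminus M_i)-f(M_k)>\theta-2.
\]
The edges counted on the left leave $M_i$ from $M_k\cap M_i$. By the second claim, these intersections are disjoint for different $k$. Three such indices would give $f(M_i)>\frac32(\theta-2)\ge\theta$, which is impossible because $M_i$ is light.
\end{proof}

Next we find terminals for which every light set is an isolating cut. Call two vertices equivalent if no light set contains exactly one of them. For distinct vertices, this means that $\lambda(u,v)\ge\theta$. The equivalence classes are thus the components that remain when the edges of weight less than $\theta$ are deleted from a Gomory--Hu tree.

\begin{lemma}\label{lem:terminals}
Let $R$ consist of one vertex from each class that avoids $s$ and has more than $\eta$ vertices. Then every light set contains exactly one vertex of $R$, and two light sets contain the same one if and only if they belong to the same chain.
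\end{lemma}

\begin{proof}
Let $C_i$ be the smallest set of chain $i$, and let $P_i=C_i\setminus\bigcup_{k\ne i}M_k$. By Lemma~\ref{lem:chains}, $|P_i|\ge a-2\eta>\eta$.

The sets of chain $i$ contain $P_i$, and all other light sets avoid it. Every vertex outside $P_i$ is separated from $P_i$ by $C_i$ or by some $M_k$ with $k\ne i$. Hence $P_i$ is a class.

Any other class that avoids $s$ lies in a light set, and so in some $M_i$. It is not split by $C_i$ or by any $M_k$. It therefore lies in $M_i\setminus C_i$, or in $M_i\cap M_k$ for some $k\ne i$. In both cases it has at most $\eta$ vertices. So $R$ has exactly one vertex in each $P_i$ and no others, and the lemma follows.
\end{proof}

From now on we index the chains by their terminals. We represent a chain $S_1\subset\dots\subset S_p$ by listing the vertices $v\in S_p$, each with its \emph{level} $\min\{i:v\in S_i\}$. By Lemma~\ref{lem:chains}, there are at most $2n$ light sets, and their representation has size $O(n)$. We compute it in two phases, as in \cite{LP20,CQ21}.

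\begin{lemma}\label{lem:list}
All light sets can be found, in this representation, by computing $O(\log n)$ Gomory--Hu trees on graphs with $O(m)$ edges and spending $O(m\log n)$ additional time.
\end{lemma}

\begin{proof}
For $A\subseteq R$, let $V_A=\bigcup_{r\in A}M_r$. By Lemma~\ref{lem:terminals}, $V_A\cap R=A$. One Gomory--Hu tree of $H$ gives both $R$ and $V_R=\{v\ne s:\lambda(v,s)<\theta\}$. If $R$ is empty, there are no light sets.

For $Z\subseteq V-s$, let $H\langle Z\rangle$ be obtained by merging all vertices outside $Z$ into $s$. Its light sets are the light sets of $H$ contained in $Z$. It has at most $\sum_{v\in Z}\deg(v)$ edges, and it can be built in time proportional to this sum. Several such graphs can be processed by one Gomory--Hu computation: take disjoint copies and identify their roots. This does not change any value $\lambda(u,v)$ within a copy.

\emph{First phase.} We halve $R$ recursively. Suppose that $V_A$ is known and that $A$ is split into $A'$ and $A''$. A light set lies in $V_A\setminus A''$ if and only if its terminal is in $A'$. Hence $V_{A'}$ consists of the vertices $v$ with $\lambda(v,s)<\theta$ in $H\langle V_A\setminus A''\rangle$. We find $V_{A''}$ in the same way.

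The sets $A$ at one depth of the recursion are disjoint. By Lemma~\ref{lem:chains}, each vertex lies in at most two of the corresponding sets $V_A$. The graphs at one depth therefore have $O(m)$ edges in total, and one Gomory--Hu tree handles all of them. After $O(\log n)$ depths we know $M_r=V_{\{r\}}$ for every $r\in R$.

\emph{Second phase.} Join the graphs $H\langle M_r\rangle$ at their roots. The result has $O(m)$ edges. A set that avoids the root and meets two copies has value at least $2(\theta-1)\ge\theta$. The light sets of the joined graph are thus the members of the chains, which are now pairwise disjoint.

Suppose that there are $q$ light sets in all. Then the joined graph has $q+1$ classes, so its Gomory--Hu tree has exactly $q$ edges of weight less than $\theta$. These edges define $q$ distinct light sets, and so they define all of them. For a vertex $v$, the number of these edges between $v$ and the root is the number of sets of its chain that contain $v$. This determines the levels.
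\end{proof}

\section{Generating Cut Constraints}\label{sec:rounds}

In this section we prove Theorem~\ref{thm:rounds}. Fix a root $s\in V$. Let $z_t=\sum_{i<t}x_i$ and $d_t(S)=z_t(\out(S))$. Since $z_t$ is a circulation, $d_t(S)=d_t(V\setminus S)$. It therefore suffices to consider nonempty sets $S\subseteq V-s$.

The allowance of a set is a concave function of its size, which we describe as a minimum of linear functions. Let $\gamma=9/8$, and for $j\in\mathbb Z$ define
\[
h_j(q)=16j+128\,q\,\gamma^{-j}.
\]
We maintain the following invariant at the start of round $t$:
\begin{equation}\label{eq:inv}
d_t(S)+h_j(|S|)\ge t\qquad\text{for all }j\in\mathbb Z\text{ and all nonempty }S\subseteq V-s.
\end{equation}
A nonempty set $S\subseteq V-s$ is \emph{urgent at scale $j$} if $d_t(S)+h_j(|S|)<t+1$. The procedure outputs as $\cS_t$ all sets that are urgent at some scale. The invariant forces the sets that are urgent at one scale to have nearly the same size.

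\begin{lemma}\label{lem:size}
Assume \eqref{eq:inv}. If $S$ is urgent at scale $j$, then
\[
\tfrac{120}{128}\,\gamma^j<|S|<\tfrac{153}{128}\,\gamma^j.
\]
\end{lemma}

\begin{proof}
Let $q=|S|$. By \eqref{eq:inv} at scales $j\pm1$,
\[
d_t(S)+h_{j\pm1}(q)\ge t>d_t(S)+h_j(q)-1.
\]
Hence $h_{j\pm1}(q)-h_j(q)>-1$. A direct calculation gives
\[
h_{j-1}(q)-h_j(q)=16\,(q\gamma^{-j}-1),\qquad h_{j+1}(q)-h_j(q)=16\,(1-q\gamma^{-j-1}).
\]
So $q>\frac{15}{16}\gamma^j$ and $q<\frac{17}{16}\gamma^{j+1}$, which are the stated bounds.
\end{proof}

Let $J=\lceil\log_\gamma(2n)\rceil$. By Lemma~\ref{lem:size}, urgent sets occur only at scales $-1\le j\le J$.

\begin{lemma}\label{lem:urgent}
Assume \eqref{eq:inv}. At each scale there are at most $2n$ urgent sets. They form chains, each vertex lies in at most two of the chains, and they can be listed within the bounds of Lemma~\ref{lem:list}.
\end{lemma}

\begin{proof}
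Fix $j$ and build an undirected graph $H$ as follows. Replace each arc $e$ by an edge of weight $z_t(e)/2$. Join $s$ to every other vertex by an edge of weight $128\gamma^{-j}$. Since $z_t$ is a circulation, every $S\subseteq V-s$ has
\[
f(S)=d_t(S)+128\gamma^{-j}|S|.
\]
With $\theta=t+1-16j$, the light sets of $H$ are exactly the sets that are urgent at scale $j$.

By Lemma~\ref{lem:size}, every such set has $f(S)>120$. If $\theta<6$, there is thus nothing to list, so assume that $\theta\ge6$. Condition (A1) is \eqref{eq:inv}. Condition (A2) holds with $a=\frac{120}{128}\gamma^j$ and $b=\frac{153}{128}\gamma^j$, because $3\eta=\frac{99}{128}\gamma^j<a$. Now apply Lemmas~\ref{lem:chains} and~\ref{lem:list}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rounds}]
The invariant holds for $t=0$, since $h_j(q)\ge0$ whenever $q\ge1$. This is clear for $j\ge0$. For $j<0$ it follows from $8\gamma^{|j|}\ge8+|j|$.

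Suppose that the invariant holds in round $t$, and fix $S$ and $j$. If $S$ is not urgent at scale $j$, then the inequality for $t+1$ already holds, and it persists because $x_t\ge0$. If $S$ is urgent, then $x_t$ covers it, so $d_{t+1}(S)\ge d_t(S)+1$. Thus the invariant holds in round $t+1$.

Let $L=16J+64$. Since $\gamma^J\ge2n$, we have $h_J(|S|)\le L$ for every $S$. The invariant at scale $J$ gives $d_T(S)\ge T-L$. The bounds on $|\cS_t|$ and on the work per round follow from Lemma~\ref{lem:urgent}, applied to the $J+2$ relevant scales.
\end{proof}

The sets in $\cS_t$ may have total size $\Omega(n^2)$, but the chain representation lets us work with them quickly.

\begin{lemma}\label{lem:products}
Given a vector $x$ on the arcs, the values $x(\out(S))$ for all $S\in\cS_t$ can be computed in $O(m\log n)$ time. Given numbers $y_S$ for $S\in\cS_t$, the sums $\sum_{S:\,e\in\out(S)}y_S$ for all arcs $e$ can be computed in the same time.
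\end{lemma}

\begin{proof}
Consider a chain $S_1\subset\dots\subset S_p$, and give level $p+1$ to the vertices outside $S_p$. The arc $(u,v)$ leaves $S_i$ if and only if $\mathrm{level}(u)\le i<\mathrm{level}(v)$. These indices form an interval, and at each scale the interval is nonempty for at most two chains. Both tasks therefore reduce to prefix sums, at a cost of $O(m)$ per scale.
\end{proof}

A set that is urgent at more than one scale is simply listed more than once.

\section{Covering Cuts by Circulations}\label{sec:cover}

We now compute the responses $x_t$. In this section the costs are nonnegative integers, $\eps\le1/10$, and $1/\eps$ is an integer. The costs and $1/\eps$ are at most $n^{O(1)}$. We use the theorem that an optimal integral solution to a minimum-cost flow problem with polynomially bounded integer demands, capacities and costs can be found in $m^{1+o(1)}$ time \cite{CKLPPS22}, even deterministically \cite{BCKLPPSS23}. Costs in that theorem may be negative.

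\begin{theorem}\label{thm:cover}
Let $\cS$ be one of the families $\cS_t$, and let $B\le n^{O(1)}$ be a positive multiple of $\eps$. There is a deterministic algorithm that does one of the following:
\begin{itemize}
\item it returns a circulation of cost at most $(1+5\eps)B$ that covers every set in $\cS$;
\item it correctly reports that no circulation of cost at most $B$ covers every set in $\cS$.
\end{itemize}
It runs for $O(\eps^{-4}\log^3n)$ iterations. Each iteration computes one minimum-cost circulation on $O(m)$ arcs and takes $\tilde O(m)$ additional time.
\end{theorem}

\paragraph*{The algorithm}
Let $N=2n(J+2)$, so that $|\cS|\le N$. Set
\[
U=\lceil2\eps^{-2}\ln N\rceil,\qquad\tau=Um,\qquad\rho=\frac{\eps}{2m},\qquad B'=(1+\eps)B.
\]
We grow an integral circulation $x$, starting from $0$. A set $S\in\cS$ is \emph{active} if $x(\out(S))<\tau$. While some set is active, we perform the following iteration.
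\begin{enumerate}
\item Let $y_S=\exp(-\rho\,x(\out(S)))$ for active sets, and let $y_S=0$ for the others. Define
\[
Y=\sum_Sy_S,\qquad g_e=\frac1Y\sum_{S:\,e\in\out(S)}y_S.
\]
Compute a nonnegative multiple $\hat g_e$ of $\eps/(8m)$ such that $g_e-\eps/(4m)\le\hat g_e\le g_e$.
\item Let $u_e=1+\lfloor x_e/U\rfloor$. Find an integral circulation $\Delta$ that maximizes
\[
\Psi(\Delta)=\sum_e\hat g_e\min\{\Delta_e,u_e\}-\frac{c\cdot\Delta}{B'}
\]
among all real circulations.
\item Replace $x$ by $x+\Delta$.
\end{enumerate}
When no set is active, we return $x/\tau$. If the number of iterations exceeds the bound in Lemma~\ref{lem:iterations} below, we stop and report failure.

In step 2, the bound $u_e$ limits the gain on arc $e$ but not its flow. An arc with little flow so far therefore cannot block a profitable cycle. The analysis of the number of iterations depends on this.

\begin{lemma}\label{lem:step}
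An iteration can be implemented with one minimum-cost circulation on at most $2m$ arcs, with polynomially bounded integer data, and $\tilde O(m)$ additional time.
\end{lemma}

\begin{proof}
Step 1 uses Lemma~\ref{lem:products}. After dividing the numbers $y_S$ by the largest of them, it suffices to compute each to $O(\log n)$ bits.

For step 2, give each arc $e$ a copy of cost $c_e/B'$ and unbounded capacity. If $\hat g_e>0$, also give it a \emph{discounted} copy of cost $c_e/B'-\hat g_e$ and capacity $u_e$. Maximizing $\Psi$ is the same as finding a minimum-cost circulation in this network.

If $\hat g_e>0$, then $e$ leaves an active set, so $x_e<\tau$ and $u_e\le m$. A cycle without a discounted copy has nonnegative cost. Hence some optimal solution is a sum of cycles that each use a discounted copy, and its flow on every arc is at most $m^2$. We may thus replace the unbounded capacities by $m^2$ without changing the optimum. Clearing denominators makes the costs polynomially bounded integers.
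\end{proof}

\begin{lemma}\label{lem:cost}
If the algorithm returns $x/\tau$, then this circulation covers every set in $\cS$ and costs at most $(1+5\eps)B$.
\end{lemma}

\begin{proof}
The first claim holds because no set is active. For the second, consider one iteration. For an active set $S$, let $\alpha_S=\sum_{e\in\out(S)}\min\{\Delta_e,u_e\}$. Then
\[
\alpha_S\le m+x(\out(S))/U<2m,
\]
so $\rho\alpha_S\le\eps$. The new value of $y_S$ is at most
\[
y_Se^{-\rho\alpha_S}\le y_S\bigl(1-(1-\eps)\rho\alpha_S\bigr).
\]
Since $\Psi(\Delta)\ge\Psi(0)=0$, we also have
\begin{equation}\label{eq:gain}
\frac{c\cdot\Delta}{B'}\le\sum_eg_e\min\{\Delta_e,u_e\}=\sum_{S\text{ active}}\frac{y_S}{Y}\,\alpha_S\le2m.
\end{equation}
Hence the iteration multiplies $Y$ by at most $\exp(-(1-\eps)\rho\,(c\cdot\Delta)/B')$.

Initially $Y\le N$, and at the start of the last iteration $Y\ge e^{-\rho\tau}$. The iterations before the last therefore cost at most $B'(\rho\tau+\ln N)/((1-\eps)\rho)$ in total. By \eqref{eq:gain}, the last one costs at most $2mB'$.

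We have $\rho\tau=\eps U/2\ge(\ln N)/\eps$ and $2m/\tau=2/U\le\eps$. Using $\eps\le1/10$, we obtain
\[
\frac{c\cdot x}{\tau}\le(1+\eps)B\left(\frac{1+\eps}{1-\eps}+\eps\right)\le(1+5\eps)B.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:iterations}
Let $\Lambda=2+2U\ln\tau$. If some circulation $x^*$ of cost at most $B$ covers every set in $\cS$, then the number of iterations is at most
\[
\frac{4\Lambda}{\eps}\,(1+\log_2N+\eps U)=O(\eps^{-4}\log^3n).
\]
\end{lemma}

\begin{proof}
For each $S\in\cS$, fix a vector $p^S$ that is supported on $\out(S)$, satisfies $0\le p^S\le x^*$, and has entries summing to $1$. In a given iteration, call an arc \emph{saturated} if $\Delta_e\ge u_e$, and let $F$ be the set of saturated arcs.

We first show that the saturated arcs carry a fixed share of these vectors. Adding a small multiple of $x^*$ to $\Delta$ cannot increase $\Psi$, so
\[
\sum_{e\notin F}\hat g_ex^*_e\le\frac{c\cdot x^*}{B'}\le\frac1{1+\eps}.
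\]
Since $p^S_e\le\min\{x^*_e,1\}$, it follows that
\[
\sum_S\frac{y_S}{Y}\,p^S(E\setminus F)\le\sum_{e\notin F}g_e\min\{x_e^*,1\}\le\frac1{1+\eps}+\frac\eps4\le1-\frac\eps2.
\]
Every iteration therefore satisfies
\begin{equation}\label{eq:share}
\sum_Sy_S\,p^S(F)\ge\frac{\eps Y}2.
\end{equation}

Next we show that an arc cannot be saturated often. The first saturation of $e$ makes $x_e\ge1$, and each later one multiplies $x_e$ by at least $1+1/U$. If $e$ leaves $S$, then $x_e<\tau$ as long as $S$ is active. So $e$ is saturated in at most $\Lambda$ of the iterations in which $S$ is active. Consequently, the sum of $p^S(F)$ over those iterations is at most $\Lambda$.

Now divide the iterations into phases. A phase that starts with $Y=Y_0$ continues as long as $Y>Y_0/2$. Suppose that it has $k$ iterations, and sum \eqref{eq:share} over them. Each $y_S$ is nonincreasing and vanishes once $S$ is inactive, so the left side is at most $\Lambda Y_0$. The right side is at least $k\eps Y_0/4$. Hence $k\le4\Lambda/\eps$.

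Finally, $Y$ lies between $e^{-\eps U/2}$ and $N$ at the start of every iteration. There are thus at most $1+\log_2N+\eps U$ phases.
\end{proof}

Lemmas~\ref{lem:step}, \ref{lem:cost} and~\ref{lem:iterations} prove Theorem~\ref{thm:cover}. Every circulation that the algorithm returns has polynomially bounded entries, and they are multiples of $1/\tau$. The number $\tau$ does not depend on $\cS$ or $B$.

\section{The Held--Karp Bound}\label{sec:hk}

It remains to combine the two ingredients. We first reduce to polynomially bounded costs.

\begin{lemma}\label{lem:scale}
Let $\eps\le1/2$. In $O(m\log n)$ time, we can either find a feasible solution to \eqref{eq:lp} of cost $0$, or compute a number $\mu>0$ and a strongly connected spanning subgraph with integer costs $c'$ such that:
\begin{itemize}
\item $c_e\le\mu c'_e$ and $c'_e\le mn^4/\eps^2+1$ for every remaining arc;
\item the Held--Karp bound $\HK'$ of the new instance satisfies $1\le\HK'$ and $\mu\,\HK'\le\frac{1+\eps}{1-\eps}\HK$.
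\end{itemize}
\end{lemma}

\begin{proof}
By binary search, find the least $\beta$ such that the arcs of cost at most $\beta$ form a strongly connected spanning subgraph. Some cut has only arcs of cost at least $\beta$ leaving it, so $\HK\ge\beta$. Some tour uses at most $n^2$ arcs, all of cost at most $\beta$, so $\HK\le n^2\beta$.

If $\beta=0$, take an out-tree and an in-tree of cost $0$ with a common root. Send one unit from the root to every vertex and back. This gives a feasible solution of cost $0$, which can be computed from the subtree sizes.

Otherwise, delete the arcs of cost more than $n^3\beta/\eps$. Let $\mu=\eps\beta/(mn)$ and $c'_e=\lceil c_e/\mu\rceil$. The first claim is immediate, and $\HK'\ge\beta/\mu\ge1$.

For the upper bound, write an optimal solution to \eqref{eq:lp} as a nonnegative combination of at most $m$ simple cycles. We may assume that each coefficient is at most $1$, since lowering a larger coefficient to $1$ preserves feasibility. The cycles through deleted arcs have total coefficient at most $\eps\,\HK/(n^3\beta)\le\eps/n$, and each leaves a given set at most $n$ times. Removing them yields a circulation $x'$ with $x'(\out(S))\ge1-\eps$ for every cut and with $x'(E)\le mn$. Thus $x'/(1-\eps)$ is feasible for the new instance, and
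\[
\mu\,c'\cdot x'\le c\cdot x'+\mu mn\le\HK+\eps\beta\le(1+\eps)\HK.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to obtain the ratio $1+O(\eps)$ when $\eps\le1/10$ and $1/\eps$ is an integer of order $O(n)$. By Lemma~\ref{lem:scale}, we may assume that the costs are integers of size at most $W=n^{O(1)}$ and that $1\le\HK\le n^2W$.

Run the procedure of Theorem~\ref{thm:rounds} for $T=L/\eps$ rounds. If $\cS_t$ is empty, respond with $x_t=0$. Otherwise, apply Theorem~\ref{thm:cover} to $\cS_t$, and binary search for the budget among the multiples of $\eps$ in $(0,n^2W]$.

An optimal solution to \eqref{eq:lp} covers $\cS_t$. So the budget $n^2W$ succeeds, and every budget that fails is less than $\HK$. After $O(\log n)$ calls, we have a successful budget $B$ such that $B-\eps$ is either $0$ or a budget that failed. Hence $B\le\HK+\eps\le(1+\eps)\HK$. Let $x_t$ be the circulation returned for $B$. It covers $\cS_t$ and costs at most $(1+5\eps)(1+\eps)\HK$.

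We output
\[
x=\frac1{T-L}\sum_{t<T}x_t.
\]
By Theorem~\ref{thm:rounds}, $x$ is feasible for \eqref{eq:lp}. Since $T-L=(1-\eps)T$, its cost is at most
\[
\frac{(1+5\eps)(1+\eps)}{1-\eps}\,\HK=(1+O(\eps))\,\HK.
\]

There are $O(\eps^{-1}\log n)$ rounds. Each computes $O(\log^2n)$ Gomory--Hu trees and $O(\eps^{-4}\log^4n)$ minimum-cost circulations.

The entries of $z_t$ are polynomially bounded multiples of $1/\tau$. For $-1\le j\le J$, the number $\gamma^{-j}$ has polynomially bounded numerator and denominator. After scaling, every graph passed to the Gomory--Hu algorithm therefore has integer weights of size $n^{O(1)}$. By \cite{AKL25} and \cite{BCKLPPSS23}, each call takes deterministic $m^{1+o(1)}$ time. The total time is $m^{1+o(1)}/\eps^5$.
\end{proof}

\end{document}
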